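\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\acd}{\mathrm{acd}}
\newcommand{\abd}{\mathrm{abd}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}

\begin{document}

\title[Average Brauer character degree]
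{On the average degree of the Brauer characters of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every prime $p$, how small the average degree of the
irreducible $p$-Brauer characters of a nonsolvable finite group can be.
The minimum is $9/4$, $11/4$ and $3$ for $p=2$, $3$ and $5$, and it is
$16/5$ for $p\geq7$. For groups that are not $p$-solvable and $p\geq5$,
the minimum is $(p+1)/2$. We also prove relative versions over a normal
subgroup.
\end{abstract}

\maketitle

\section{Introduction}

A finite group whose irreducible representations are small on average
tends to have a restricted structure. Over the complex numbers this is
measured by $\acd(G)$, the mean of the degrees of the characters in
$\Irr(G)$. K.~Magaard and H.\,P.~Tong-Viet~\cite{mt} showed that a
nonsolvable group has $\acd(G)\geq2$, and I.\,M.~Isaacs, M.~Loukaki and
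A.~Moret\'o~\cite{ilm} raised this bound to $3$. The exact minimum,
$\acd(\Al_5)=16/5$, was established by Moret\'o and
H.\,N.~Nguyen~\cite{mn}. Later work has dealt with the primes involved
in $G$~\cite{qian}, with characters of $p'$-degree~\cite{hung,lewis},
with fields of values~\cite{aaa}, and with characters lying over a
normal subgroup~\cite{akh,mor}.

All of these results concern ordinary characters. In this paper we take
up the problem in positive characteristic. Fix a prime $p$, let
$\IBr(G)$ be the set of irreducible $p$-Brauer characters of $G$, and
put
\[\abd_p(G):=\frac{1}{|\IBr(G)|}\sum_{\varphi\in\IBr(G)}\varphi(1).\]
Criteria for $p$-solvability in terms of the \emph{number} of these
characters were found by C.\,A.~Schroeder~\cite{sch}. As far as we
know, the least value of $\abd_p$ on nonsolvable groups has not been
determined for any prime. It cannot be read off from the ordinary case:
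a $p$-group has $\abd_p(G)=1$, while its $\acd(G)$ can be arbitrarily
large. Set
\[a_2:=\frac94,\qquad a_3:=\frac{11}4,\qquad a_5:=3,\qquad
a_p:=\frac{16}5\quad\text{for }p\geq7.\]

\begin{thmA}
Let $p$ be a prime and $G$ a finite group. If $\abd_p(G)<a_p$, then $G$
is solvable.
\end{thmA}

The Brauer character degrees of $\Al_5$ are $1,2,2,4$ for $p=2$, they
are $1,3,3,4$ for $p=3$, and they are $1,3,5$ for $p=5$. Hence
$\abd_p(\Al_5)=a_p$ for every $p$, and none of the bounds can be
raised. If $p\geq7$ is chosen not to divide $|G|$, then Theorem~A is
the theorem of Moret\'o and Nguyen.

In characteristic $p$ it is just as natural to ask for
$p$-solvability. For $p\leq5$ the group $\Al_5$ is not $p$-solvable, so
$a_p$ is again the exact threshold. From then on the threshold grows
linearly with $p$.

\begin{thmB}
Let $p\geq5$ be a prime and $G$ a finite group. If $\abd_p(G)<(p+1)/2$,
then $G$ is $p$-solvable.
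\end{thmB}

This is sharp for every $p$, since the Brauer character degrees of
$\PSL_2(p)$ are $1,3,5,\dots,p$.

Averages behave poorly on passing to quotient groups; see the discussion
in~\cite[Section~5]{mor}. We get around this by proving a stronger
statement that is suited to induction. If $N\trianglelefteq G$ and
$\theta\in\IBr(N)$, let $\IBr(G|\theta)$ be the set of members of
$\IBr(G)$ lying over $\theta$, and let $\abd_p(G|\theta)$ be their
average degree. Theorems~A and~B are the case $N=1$ of the following.

\begin{thmC}
Let $G$ be a finite group, $N\trianglelefteq G$ and $\theta\in\IBr(N)$.
\begin{enumerate}
\item[(i)] If $G/N$ is not solvable, then
$\abd_p(G|\theta)\geq a_p\,\theta(1)$.
\item[(ii)] If $p\geq5$ and $G/N$ is not $p$-solvable, then
$\abd_p(G|\theta)\geq\frac{p+1}{2}\,\theta(1)$.
\end{enumerate}
\end{thmC}

Theorem~C is proved in Section~\ref{s2}, and some consequences are
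recorded in Section~\ref{s3}. The proof uses the classification of
finite simple groups. One of its two main tools, Lemma~\ref{gal},
offsets characters of small degree by multiplying them by an extendible
character. This technique comes from~\cite{mt} and~\cite{mn}. It is not
enough here, because a group of Lie type in characteristic $p$ can have
arbitrarily many Brauer characters of degree below the threshold. Those
groups are handled by a count, Lemma~\ref{count}, that requires no
extendibility.

\section{Proof of Theorem C}\label{s2}

We write $k(X)$ for the number of conjugacy classes of a finite group
$X$, and $\ell(X)$ for the number of $p$-regular ones. Besides the
Clifford correspondence, we use three standard facts;
see~\cite[Chapter~8]{nav} and, for the second, also~\cite{kar}. Let
$N\trianglelefteq G$ and $\theta\in\IBr(N)$, and let $G_\theta$ be the
stabilizer of $\theta$.
\begin{enumerate}
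\item[(F1)] If $\theta$ is $G$-invariant, there are a group $G^*$, a
central $p'$-subgroup $Z$ of $G^*$ and $\lambda\in\IBr(Z)$ such that
$G^*/Z\cong G/N$ and $\abd_p(G|\theta)=\theta(1)\abd_p(G^*|\lambda)$.
\item[(F2)] $|\IBr(G|\theta)|\leq\ell(G_\theta/N)$.
\item[(F3)] If $\theta$ is linear and $G$-invariant, and
$\psi\in\IBr(G)$ restricts irreducibly to $N$, then
$\xi\mapsto\xi\psi$ is a bijection from $\IBr(G|\theta)$ to
$\IBr(G|\theta\psi_N)$.
\end{enumerate}

We count the Tits group among the sporadic groups. A simple group is of
Lie type in characteristic $p$ if at least one of its realizations as a
simple group of Lie type has that characteristic. Schur multipliers and
outer automorphism groups are taken from~\cite[Section~5.1]{kl}.

Our first lemma supplies extendible Brauer characters.

\begin{lemma}\label{stein}
Let $S$ be a simple group of Lie type in characteristic $r$. Then some
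nonprincipal $\theta\in\IBr(S)$ extends to its stabilizer in $\Aut(S)$.
If $p=r$ or $p\nmid|S|$, then $\theta$ can be chosen of degree $|S|_r$.
\end{lemma}

\begin{proof}
The Steinberg character $\St$ of $S$ has degree $|S|_r$ and extends to
a character $\chi$ of $A=\Aut(S)$ by~\cite{feit}. If $p=r$ or
$p\nmid|S|$, it has $p$-defect zero, so its restriction $\St^\circ$ to
the $p$-regular elements is as required.

Now let $p\neq r$, and let $\psi$ be a nonprincipal linear character of
a Sylow $r$-subgroup $U$ of $S$. As $\St_U$ is the regular character,
it contains $\psi$ exactly once. So the irreducible constituent
$\theta$ of $\St^\circ$ that lies over $\psi$ is nonprincipal and has
multiplicity $1$ in $\St^\circ$. Some irreducible constituent of
$(\chi^\circ)_{A_\theta}$ lies over $\theta$. Its restriction to $S$ is
a multiple of $\theta$ contained in $\St^\circ$, and thus equals
$\theta$.
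\end{proof}

Most of the work takes place in the following situation.

\begin{hypothesis}\label{hyp}
$Z$ is a central $p'$-subgroup of $G$ and $\lambda\in\IBr(Z)$. The
group $G/Z$ has a unique minimal normal subgroup $M/Z$, and this is a
direct product of $t$ copies of a nonabelian simple group $S$. We put
$a:=(p+1)/2$ if $p\geq7$ and $p$ divides $|S|$, and $a:=a_p$ otherwise.
\end{hypothesis}

Our aim is to show that $\abd_p(G|\lambda)\geq a$, that is,
\[\Delta:=\sum_{\varphi\in\IBr(G|\lambda)}(\varphi(1)-a)\geq0.\]
We speak of the \emph{contribution} to $\Delta$ of a set of characters.

Under Hypothesis~\ref{hyp} we may view $G/Z$ as a subgroup of
$\Aut(S)\wr\Sy_t$, and $M$ is the central product of the preimages
$L_1,\dots,L_t$ of the simple factors of $M/Z$. The $L_i$ are conjugate
in $G$, so the multiset
\[\cD:=\{\varphi(1)\mid\varphi\in\IBr(L_i|\lambda)\}\]
does not depend on $i$. It consists of the Brauer character degrees of
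a covering group of $S$ over a fixed character of the center. The
degrees of the members of $\IBr(M|\lambda)$ are the products
$d_1\cdots d_t$ with $d_i\in\cD$.

Let $m$ be the number of members of $\cD$, let $T$ be their sum, and
let $s$ be the number of members less than $a$. If $s=0$ then clearly
$\Delta\geq0$, so we always assume that $s>0$. Put $o:=|\Out(S)|_{p'}$.
Writing $x_+=\max(x,0)$, define
\[P_j:=\sum(d_1\cdots d_j-a)_+,\qquad D_j:=\sum(a-d_1\cdots d_j)_+,\]
where both sums run over all $j$-tuples from $\cD$. Note that
$P_j-D_j=T^j-am^j$.

Let $\mathcal O$ be a $G$-orbit on $\IBr(M|\lambda)$ whose members have
degree $d\geq a$. At least one member of $\IBr(G)$ lies over
$\mathcal O$, and each has degree at least $|\mathcal O|d$. Therefore
\begin{equation}\label{orbit}
\text{the characters over $\mathcal O$ contribute at least
$|\mathcal O|(d-a)$.}
\end{equation}

Finally, suppose that $1\in\cD$. Then $\lambda$ has an extension $\mu$
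to $M$, which is unique and $G$-invariant because $M=M'Z$. In this case
$\IBr(M|\lambda)=\{\mu\eta\mid\eta\in\IBr(M/Z)\}$, and $\cD$ is the
multiset of degrees of $\IBr(S)$.

\begin{lemma}\label{gal}
Assume Hypothesis~\ref{hyp}, and suppose that $1\in\cD$ and $s=1$. Let
$\theta\in\IBr(S)$ be nonprincipal and extendible to its stabilizer in
$\Aut(S)$. Then $\Delta\geq0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $t\geq2$;
\item[(b)] $\theta(1)\geq2a-1$;
\item[(c)] $a\geq4$, $\theta(1)\geq2a-3$, and
$\sum_{\varphi\in\IBr(S)\setminus\{1_S,\theta\}}(\varphi(1)-a)\geq2|\Out(S)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=\theta\times\cdots\times\theta\in\IBr(M/Z)$ and $I=G_\eta$.
Let $V$ be a module for $\Aut(S)_\theta$ affording an extension of
$\theta$. The action of $\Aut(S)_\theta\wr\Sy_t$ on $V^{\otimes t}$
shows that $\eta$ extends to $I$ (compare~\cite[Lemma~5]{bclp}).

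Put $n=|\IBr(G|\mu)|$, and let $\sigma$ be the sum of the degrees of
the members of $\IBr(I|\mu)$. Every member of $\IBr(G|\mu)$ is a
constituent of $\xi^G$ for some $\xi\in\IBr(I|\mu)$, so
$|G:I|\sigma\geq n$. By (F3) and the Clifford correspondence, the
degrees of the members of $\IBr(G|\mu\eta)$ add up to
$|G:I|\eta(1)\sigma\geq\eta(1)n$. Each of these degrees is at least
$|G:I|\eta(1)\geq a$. So these characters contribute at least
\[\Bigl(1-\frac{a}{|G:I|\eta(1)}\Bigr)\eta(1)n
=\Bigl(\eta(1)-\frac a{|G:I|}\Bigr)n.\]
The characters over $\mu$ contribute at least $(1-a)n$. Hence
\begin{equation}\label{galineq}
\Delta\geq\Bigl(\eta(1)-\frac a{|G:I|}-a+1\Bigr)n+R,
\end{equation}
where $R\geq0$ is the contribution of all the remaining characters.

In case (a) we have $\eta(1)\geq a^2\geq2a-1$, and in case (b) we also
have $\eta(1)\geq2a-1$. So \eqref{galineq} gives $\Delta\geq0$. In case
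(c) we may now assume that $t=1$. If $I<G$, the coefficient of $n$ is
at least $a/2-2\geq0$. If $I=G$, it is at least $-2$. Here
$n\leq|\Out(S)|$ by (F2), while $R\geq2|\Out(S)|$ by~\eqref{orbit}.
\end{proof}

\begin{lemma}\label{count}
Assume Hypothesis~\ref{hyp}, and suppose that $T\geq2os$. If
$P_1\geq oD_1$, or if $t\geq2$ and $P_2\geq2o^2D_2$, then
$\Delta\geq0$.
\end{lemma}

\begin{proof}
Let $X\leq G/M\leq\Out(S)\wr\Sy_t$ and $Y=X\cap\Out(S)^t$. As $Y$ is
solvable, $\ell(Y)\leq|Y|_{p'}\leq o^t$. A subgroup of $\Sy_t$ has at
most $2^{t-1}$ conjugacy classes~\cite{lp}, so $k(X/Y)\leq2^{t-1}$.
Also, $k(H)\leq|K:H|k(K)$ whenever $H\leq K$, by~\cite{gal}. By (F2),
at most $u\,k(X/Y)$ members of $\IBr(X)$ lie over an $X$-orbit of
length $u$ on $\IBr(Y)$. Thus
\[\ell(X)\leq\ell(Y)k(X/Y)\leq2^{t-1}o^t.\]

By (F2) again, at most $2^{t-1}o^t$ members of $\IBr(G)$ lie over any
given member of $\IBr(M|\lambda)$. Together with~\eqref{orbit}, this
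yields
\[\Delta\geq P_t-2^{t-1}o^tD_t.\]
For $j\leq t$ we have $P_t\geq P_jT^{t-j}$, because
$(xy-a)_+\geq y(x-a)_+$ for $y\geq1$. We also have
$D_t\leq D_js^{t-j}$, because every factor of a product less than $a$
is itself less than $a$. Therefore
\[\Delta\geq P_jT^{t-j}-2^{j-1}o^jD_j(2os)^{t-j},\]
and we take $j=1$ or $j=2$.
\end{proof}

The extremal examples are too tight for these estimates when $t=1$.
They are covered by the next observation.

\begin{lemma}\label{two}
Assume Hypothesis~\ref{hyp}, with $t=1$, $p$ odd and $|\Out(S)|=2$. If
$T\geq am$ and every repeated member of $\cD$ is at most $3a/2$, then
$\Delta\geq0$.
\end{lemma}

\begin{proof}
If $G=M$ then $\Delta=T-am$, so let $|G:M|=2$. An invariant member of
$\IBr(M|\lambda)$ of degree $d$ has two extensions to $G$, and they
contribute $2(d-a)$. A pair of conjugate members of degree $d$ lies
under a single character, which contributes $2d-a\geq4(d-a)$. Adding
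up, $\Delta\geq2(T-am)\geq0$.
\end{proof}

The argument now divides according to whether or not $p$ is a defining
characteristic of $S$. We shall use Dickson's theorem in the following
form: a nonabelian simple subgroup of $\mathrm{PGL}_2$ in
characteristic $p$ is isomorphic to $\Al_5$ or to some $\PSL_2(p^f)$
(see~\cite[II.8.27]{hup}).

\begin{proposition}\label{def}
Assume Hypothesis~\ref{hyp}. If $S$ is of Lie type in characteristic
$p$, then $\Delta\geq0$.
\end{proposition}

\begin{proof}
Note that $a=(p+1)/2$ if $p\geq5$. Exceptional Schur multipliers are
$p$-groups here. So $\cD$ consists of the dimensions of the simple
modules, with a fixed central character, of the corresponding group of
simply connected type. These modules are described by Steinberg's
tensor product theorem~\cite[Section~5.4]{kl}.

In the first four cases below, $S=\PSL_2(q)$ with $q=p^f$. The simple
$\SL_2(q)$-modules have dimensions $n_1\cdots n_f$, where
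$1\leq n_i\leq p$. For odd $p$, the central character is given by the
parity of $\sum(n_i-1)$. We have
\[\sum_{n=1}^pn=p\,\frac{p+1}2\qquad\text{and}\qquad
\sum_{n=1}^p(-1)^{n-1}n=\frac{p+1}2\quad(p\text{ odd}).\]
It follows that $T/m=((p+1)/2)^f$ for either parity.

\medskip

1) Let $f=1$, so that $p\geq5$ and $o=2$. Then $\cD$ is
$\{1,3,\dots,p\}$ or $\{2,4,\dots,p-1\}$, and $T=am$. If $t=1$,
Lemma~\ref{two} applies. If $t\geq2$, we use that $s\leq m/2$. This
gives $T\geq4s$ and
\[8D_2\leq8(a-1)s^2\leq a(a-1)m^2=T^2-am^2\leq P_2,\]
so Lemma~\ref{count} applies.

\medskip

2) Let $f\geq2$ and $p\geq7$. Since $a\geq4$, we have
$T/m=a^f\geq2fa\geq oa$. Hence $T\geq2os$ and
$P_1-D_1\geq(o-1)am\geq(o-1)D_1$, and Lemma~\ref{count} applies.

\medskip

3) Let $f\geq2$ and $p\in\{3,5\}$, so that $a\leq3$. If $1\in\cD$, then
$2\notin\cD$ and $s=1$. We can then use Lemmas~\ref{stein}
and~\ref{gal}(b), as $q\geq9$.

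If $1\notin\cD$, then each of $2$ and $q(p-1)/p$ occurs at least $f$
times in $\cD$. Moreover $s=f$, $D_1=f(a-2)$ and $o\leq2f$. Thus
\[T\geq f(2+2q/3)\geq4f^2,\qquad P_1\geq f(2q/3-a)\geq2f^2(a-2),\]
the tightest case being $q=9$. Lemma~\ref{count} applies.

\medskip

4) Let $p=2$. Then $T=3^f$, $s=f+1$, $D_1=(f+5)/4$, and $o$ is the odd
part of $f$. For $f=2$ we have $P_1=7/4$, for $f=3$ we have $P_1=11$,
and for $f\geq4$ we have $P_1\geq2^f-9/4\geq f(f+5)/4$. In each case
$P_1\geq oD_1$ and $T\geq2os$, and Lemma~\ref{count} applies.

\medskip

From now on $S$ is not of the form $\PSL_2(p^f)$.

\medskip

5) Let $p\leq5$. By Dickson's theorem $2\notin\cD$, so $1\in\cD$ and
$s=1$. Since $|S|_p\geq8>2a-1$, we are done by Lemmas~\ref{stein}
and~\ref{gal}(b).

\medskip

6) Finally, let $p\geq7$. Suppose that $S$ is defined over the field of
$q=p^f$ elements and that the underlying algebraic group has rank
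$r\geq2$ and $\nu$ positive roots. Put $n=rf$.

By Premet's theorem~\cite{pre}, a simple module with restricted highest
weight $\omega=\sum c_i\omega_i$ has the same weights as its
counterpart in characteristic zero. These include all
$\omega-\sum b_i\alpha_i$ with $0\leq b_i\leq c_i$, so the dimension is
at least $\prod(c_i+1)$. By the tensor product theorem, the simple
modules are therefore labelled by distinct $n$-tuples of positive
integers, and each has dimension at least the product of the entries of
its label.

Put $H=\sum_{i<a}1/i$ and $E=a^2H^{n-1}/2$. Fix the last $n-1$ entries
of a label, and let $y$ be their product. There are fewer than $a/y$
positive integers $x$ with $xy<a$, and
$\sum_{x\geq1}(a-xy)_+\leq a^2/(2y)$. Summing over the fixed entries
and using $a\geq4$, we obtain
\[2s\leq2aH^{n-1}\leq E,\qquad D_1\leq E.\]
As $T\geq P_1$, Lemma~\ref{count} shows that it suffices to prove
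$P_1\geq oE$. Now $a\leq4p/7$ and $H\leq11p/42$. Since $n\geq2$, we get
\begin{equation}\label{Ebound}
nE\leq\frac8{49}\,n\Bigl(\frac{11}{42}\Bigr)^{n-1}p^{n+1}
<\frac{p^{n+1}}{11}.
\end{equation}

Let $V$ be a simple module with the given central character and of
least dimension $v$. Let $W$ be a simple submodule of $\St\otimes V$,
where $\St$ now denotes the Steinberg module. Then $W$ has the same
central character as $V$, and $\Hom(W\otimes V^*,\St)\neq0$. Hence
$\dim W\geq q^\nu/v$ and
\[P_1\geq q^\nu/v-a.\]

If $S$ is $\PSL_3(q)$ or $\PSU_3(q)$, then $\nu=3$ and $o\leq3n$. Also
$v\leq3$, since every central character is afforded by the trivial
module, the natural module or its dual. By~\eqref{Ebound},
\[P_1\geq q^3/3-a\geq3q^3/11\geq3p^{n+1}/11\geq oE.\]
In all other cases $\nu\geq r+2$ and $o\leq6n$, and $v<a$ because
$s>0$. Then
\[P_1\geq p^{n+2}/a-a\geq p^{n+1}\geq oE,\]
which finishes the proof.
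\end{proof}

For the remaining simple groups we need two results on representations
of small degree. The first is a consequence of a theorem of
R.\,M.~Guralnick~\cite[Theorem~B]{gur}. Let $L$ be a quasisimple group
whose simple quotient has order divisible by $p\geq7$ and is not of Lie
type in characteristic $p$. If $L$ has a faithful irreducible
representation in characteristic $p$ of degree $d<p-2$, then $(L,p,d)$
is $(2.\Al_7,7,4)$ or $(J_1,11,7)$.

The second is the Landazuri--Seitz bound $e(S)$, as tabulated
in~\cite[Theorem~5.3.9 and Table~5.3.A]{kl}. A nontrivial projective
representation of a simple group $S$ of Lie type, in a characteristic
other than the defining one, has degree at least $e(S)$.

\begin{proposition}\label{cross}
Assume Hypothesis~\ref{hyp}. If $S$ is not of Lie type in
characteristic $p$, then $\Delta\geq0$.
\end{proposition}

\begin{proof}
We distinguish three cases.

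\medskip

1) Suppose that $p\geq7$ and $p$ divides $|S|$. By Guralnick's theorem,
$1$ is the only possible member of $\cD$ less than $a=(p+1)/2$. So
$1\in\cD$, $s=1$ and $D_1=a-1$. All other members of $\cD$ are at least
$p-2=2a-3$, except that for $S=J_1$ and $p=11$ they are at least $7$.

Let $S$ be alternating or sporadic. Then $o\leq2$ and $m=\ell(S)\geq7$.
For sporadic groups this is seen in~\cite{atl}. For $\Al_n$ with
$n\geq7$, the cycle types $1$, $2^2$, $3$, $3^2$, $3\cdot2^2$,
$4\cdot2$ and $5$ are $p$-regular. Thus $T\geq2os$ and
$P_1\geq6(a-3)\geq2(a-1)$. In the exceptional case we have instead
$o=1$ and $P_1\geq6>D_1$. Lemma~\ref{count} applies.

Now let $S$ be of Lie type, and take $\theta$ as in Lemma~\ref{stein}.
By Lemma~\ref{gal}(b) we may assume that $\theta(1)<p$, so $e(S)<p$. It
remains to check the last condition of Lemma~\ref{gal}(c).

We have $\ell(S)\geq4$. This is clear if $|S|$ has at least four prime
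divisors. Otherwise $S$ is one of $\PSL_2(7)$, $\PSL_2(8)$,
$\PSL_2(17)$, $\PSL_3(3)$ and $\PSU_3(3)$ (see~\cite{her}). Each of
these has elements of orders $2$ and $3$, and one of order $4$ or $9$.
So the sum in Lemma~\ref{gal}(c) is at least $2(a-3)=p-5$, and we are
done unless
\[e(S)<p\leq2|\Out(S)|+4.\]
Since $p\geq7$ divides $|S|$, comparison of the tables for $e(S)$ and
$|\Out(S)|$ leaves only $p=7$ and
\[S=\PSL_2(13),\quad\PSU_3(3),\quad\PSL_3(4),\quad\PSU_4(3).\]
Here $|\Out(S)|$ is $2$, $2$, $12$, $8$, respectively. By~\cite{atl},
these groups have irreducible characters of $7$-defect zero of degrees
$14$, $14$, $35$, $35$. In each case this one character makes the sum
at least $2|\Out(S)|$.

\medskip

In the other two cases $p\leq5$ or $p\nmid|S|$, and $a=a_p$.

\medskip

2) Suppose that $S$ is not $\Al_5$, $\Al_6$ or $\PSL_2(7)$. If
$p\leq5$, then $2\notin\cD$ by Dickson's theorem. If $p\geq7$, then
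$\cD$ consists of ordinary character degrees, and $2,3\notin\cD$ by the
classification of the complex linear groups of degree at most
$3$~\cite{bli}. So again $1\in\cD$, $s=1$ and $D_1=a-1$.

Let $S$ be of Lie type, and take $\theta$ as in Lemma~\ref{stein}. We
check that $\theta(1)\geq2a-1$, so that Lemma~\ref{gal}(b) applies. If
$p\geq7$, then $\theta$ is the Steinberg character and
$\theta(1)\geq6$. If $p\leq5$, it suffices that $\theta(1)\geq5$. This
follows from the Landazuri--Seitz bound unless $S$ is $\PSL_3(4)$ or
$\PSU_4(2)$. For these two groups $p$ is odd, and $S$ has a subgroup
$2^4\rtimes\Al_5$ with irreducible action. Every orbit of $\Al_5$ on
the nonprincipal characters of $2^4$ has length at least $5$, so again
$\theta(1)\geq5$.

Let $S$ be sporadic or alternating of degree at least $7$. Then
$o\leq2$, and $m\geq4$ because $|S|$ has at least four prime divisors.
In particular $T\geq2os$. If $p=2$, then $o=1$ and
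$P_1\geq3(3-a)>D_1$. If $p$ is odd, the nonprincipal irreducible Brauer
characters of $S$ have degree at least $5$ (see~\cite{hm}; for
alternating groups it is enough to consider $\Al_7$). Hence
$P_1\geq3(5-a)\geq2(a-1)$. Lemma~\ref{count} applies in both cases.

\medskip

3) Suppose that $S$ is $\Al_5$, $\Al_6$ or $\PSL_2(7)$.
By~\cite{atl,jlpw}, the possibilities with $s>0$ are as follows.
\[
\begin{array}{lll}
S&p&\cD\\ \hline
\Al_5&3&\{1,3,3,4\},\ \{2,2,6\}\\
\Al_5&\geq7&\{1,3,3,4,5\},\ \{2,2,4,6\}\\
\Al_6&2&\{1,4,4,8,8\}\\
\Al_6&5&\{1,5,5,8,10\}\\
\Al_6&\geq7&\{1,5,5,8,8,9,10\},\ \{3,3,6,9,15\}\\
\PSL_2(7)&3&\{1,3,3,6,7\}\\
\PSL_2(7)&5\text{ or }\geq11&\{1,3,3,6,7,8\}
\end{array}
\]
For $\Al_6$ and $\PSL_2(7)$ we have $o\leq4$, and every entry satisfies
$T\geq8s$ and $P_1\geq4D_1$. So Lemma~\ref{count} applies.

For $\Al_5$ we have $o=2$, and all four entries satisfy $T\geq am$ and
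$T\geq4s$. If $t=1$, we use Lemma~\ref{two}. If $t\geq2$, note that
$D_2$ equals $7/4$, $0$, $3$, $0$, respectively. For the first and
third entries, $P_2\geq T^2-am^2$, and this number is $77$ and $176$,
respectively. Hence $P_2\geq8D_2$, and Lemma~\ref{count} completes the
proof.
\end{proof}

It remains to reduce Theorem~C to these two propositions.

\begin{proof}[Proof of Theorem C]
We prove both parts at once. In (i), put $b=a_p$ and call a group
\emph{good} if it is solvable. In (ii), put $b=(p+1)/2$ and call a
group \emph{good} if it is $p$-solvable. In either case the class of
good groups is closed under subgroups, quotients and extensions. It
also contains every permutation group of degree less than $b$, since
such a group has degree at most $3$ in (i) and is a $p'$-group in (ii).

Choose a counterexample $(G,N,\theta)$ with $|G:N|$ minimal, and let
$I=G_\theta$. By the Clifford correspondence,
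\[\abd_p(G|\theta)=|G:I|\,\abd_p(I|\theta),\]
and therefore $|G:I|<b$. So the quotient of $G$ by the core of $I$ is
good, and consequently $I/N$ is not good. Minimality forces $I=G$. By
(F1), we may now assume that $N=Z$ is a central $p'$-subgroup and that
$\theta=\lambda$ is linear.

Suppose that $Z<K\trianglelefteq G$ and that $G/K$ is not good. The set
$\IBr(G|\lambda)$ is the disjoint union of the sets $\IBr(G|\psi)$,
where $\psi$ runs over representatives of the $G$-orbits on
$\IBr(K|\lambda)$. By minimality, each of these sets has average degree
at least $b\psi(1)\geq b$. Then $\abd_p(G|\lambda)\geq b$, contrary to
our choice.

Thus every proper quotient of $G/Z$ is good, while $G/Z$ is not. It
follows that $G/Z$ has a unique minimal normal subgroup $M/Z$, and that
$M/Z$ is not good. So Hypothesis~\ref{hyp} holds, and in (ii) the prime
$p$ divides $|S|$. In both parts $a\geq b$. Propositions~\ref{def}
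and~\ref{cross} now give $\abd_p(G|\lambda)\geq b$, a contradiction.
\end{proof}

\section{Projective representations and other variations}\label{s3}

Theorem~C carries over to twisted group algebras, in any
characteristic.

\begin{corollary}
Let $F$ be an algebraically closed field of characteristic $p\geq0$,
and put $a_0=16/5$. Let $A$ be a twisted group algebra of a finite
group $G$ over $F$, and let $\delta$ be the average dimension of the
simple $A$-modules. If $\delta<a_p$, then $G$ is solvable. If $p\geq5$
and $\delta<(p+1)/2$, then $G$ is $p$-solvable.
\end{corollary}

\begin{proof}
The simple $A$-modules correspond, with the same dimensions, to the
simple modules over a fixed central character for a finite central
extension $G^*$ of $G$. If $p>0$, apply Theorem~C to $G^*$. If $p=0$,
apply it with a prime that is at least $7$ and does not divide $|G^*|$.
\end{proof}

The same choice of prime gives a statement about ordinary characters.
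If $G/N$ is nonsolvable and $\theta\in\Irr(N)$, then the members of
$\Irr(G|\theta)$ have average degree at least $16\theta(1)/5$. This may
be compared with the work of Z.~Akhlaghi~\cite{akh}, where the average
is taken over all the irreducible characters whose kernels do not
contain $N$.

One may also ask about $r$-solvability for a prime $r$ different from
the characteristic. The bound of Theorem~B does not carry over. Indeed,
$\abd_2(\SL_2(2^f))=(3/2)^f$, and this is less than $(r+1)/2$ when
$r=2^f+1$ is a prime. These groups suggest the following.

\begin{question}
Is there an absolute constant $c>0$ such that, for all primes $p$ and
$r$, a finite group $G$ with $\abd_p(G)<c\,r^{\log_2(3/2)}$ is
$r$-solvable?
\end{question}

\begin{thebibliography}{99}

\bibitem{aaa} N. Ahanjideh, Z. Akhlaghi, and K. Aziziheris, Variations
on average character degrees and solvability, arXiv:2206.11716.

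\bibitem{akh} Z. Akhlaghi, On the average character degree of some
irreducible characters of a finite group, arXiv:2109.04251.

\bibitem{bclp} M. Bianchi, D. Chillag, M.\,L. Lewis, and E. Pacifici,
Character degree graphs that are complete graphs, \emph{Proc. Amer.
Math. Soc.} \textbf{135} (2007), 671--676.

\bibitem{bli} H.\,F. Blichfeldt, \emph{Finite Collineation Groups},
University of Chicago Press, 1917.

\bibitem{atl} J.\,H. Conway, R.\,T. Curtis, S.\,P. Norton, R.\,A.
Parker, and R.\,A. Wilson, \emph{Atlas of Finite Groups}, Clarendon
Press, Oxford, 1985.

\bibitem{feit} W. Feit, Extending Steinberg characters, \emph{Contemp.
Math.} \textbf{153} (1993), 1--9.

\bibitem{gal} P.\,X. Gallagher, The number of conjugacy classes in a
finite group, \emph{Math. Z.} \textbf{118} (1970), 175--179.

\bibitem{gur} R.\,M. Guralnick, Small representations are completely
reducible, \emph{J. Algebra} \textbf{220} (1999), 531--541.

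\bibitem{her} M. Herzog, On finite simple groups of order divisible by
three primes only, \emph{J. Algebra} \textbf{10} (1968), 383--388.

\bibitem{hm} G. Hiss and G. Malle, Low-dimensional representations of
quasi-simple groups, \emph{LMS J. Comput. Math.} \textbf{4} (2001),
22--63; corrigenda, \textbf{5} (2002), 95--126.

\bibitem{hung} N.\,N. Hung, Characters of $p'$-degree and Thompson's
character degree theorem, arXiv:1506.06450.

\bibitem{hup} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin,
1967.

\bibitem{ilm} I.\,M. Isaacs, M. Loukaki, and A. Moret\'o, The average
degree of an irreducible character of a finite group, \emph{Israel J.
Math.} \textbf{197} (2013), 55--67.

\bibitem{jlpw} C. Jansen, K. Lux, R. Parker, and R. Wilson, \emph{An
Atlas of Brauer Characters}, Clarendon Press, Oxford, 1995.

\bibitem{kar} G. Karpilovsky, \emph{Projective Representations of
Finite Groups}, Marcel Dekker, New York, 1985.

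\bibitem{kl} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure
of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{lewis} M.\,L. Lewis, Variations on average character degrees
and $p$-nilpotence, arXiv:1507.00309.

\bibitem{lp} M.\,W. Liebeck and L. Pyber, Upper bounds for the number
of conjugacy classes of a finite group, \emph{J. Algebra} \textbf{198}
(1997), 538--562.

\bibitem{mt} K. Magaard and H.\,P. Tong-Viet, Character degree sums in
finite nonsolvable groups, \emph{J. Group Theory} \textbf{14} (2011),
54--57.

\bibitem{mor} A. Moret\'o, The average character degree of finite
groups and Gluck's conjecture, arXiv:2209.09279.

\bibitem{mn} A. Moret\'o and H.\,N. Nguyen, On the average character
degree of finite groups, \emph{Bull. Lond. Math. Soc.} \textbf{46}
(2014), 454--462.

\bibitem{nav} G. Navarro, \emph{Characters and Blocks of Finite
Groups}, Cambridge University Press, 1998.

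\bibitem{pre} A.\,A. Premet, Weights of infinitesimally irreducible
representations of Chevalley groups over a field of prime
characteristic, \emph{Math. USSR-Sb.} \textbf{61} (1988), 167--183.

\bibitem{qian} G. Qian, On the average character degree and the average
class size in finite groups, \emph{J. Algebra} \textbf{423} (2015),
1191--1212.

\bibitem{sch} C.\,A. Schroeder, Finite groups with many $p$-regular
conjugacy classes, \emph{J. Algebra} (2024).

\end{thebibliography}
\end{document}
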